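\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\Bb}{\overline{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp rates of convergence for support estimation based on the empirical Christoffel function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of the support $S\subset\R^p$, $p\ge2$, of a measure by level sets of Christoffel functions computed from $n$ independent observations. A ball rolls inside and outside $S$, and the density is bounded below by a multiple of the $r$-th power of the distance to $\partial S$. In this model Vu, Bachoc and Pauwels obtained the Hausdorff rate $n^{-(1-\epsilon)/(p+2r+2)}$. We show that the exact rate of the method is $(\log^p n/n)^{2/(p+2r+1)}$: it is attained, and no choice of degree and threshold does better. The method is therefore not minimax. We then show that giving the observations their D-optimal weights yields the minimax rate $(\log n/n)^{2/(p+2r+1)}$, and that this rate is kept by a selection of the degree which uses no parameter of the model. When $r$ is known, we also reach the minimax rate $n^{-2/(p+2r+1)}$ for the measure of the symmetric difference.
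\end{abstract}

\section{Introduction}

The Christoffel function $\Lambda_{\mu,d}(x)$ of a measure $\mu$ on $\R^p$ is the least value of $\int P^2d\mu$ among polynomials $P$ of degree at most $d$ with $P(x)=1$. It is exponentially small in $d$ off the support $S$ of $\mu$. Replacing $\mu$ by the empirical measure $\mu_n$ of a sample suggests estimating $S$ by $\{\Lambda_{\mu_n,d}\ge\gamma\}$, a set described by one polynomial inequality and computed by one matrix inversion. This method is due to Lasserre and Pauwels \cite{LP}; see also the monograph \cite{LPP}.

Vu, Bachoc and Pauwels \cite{VBP} gave its finite sample analysis. They assume that a ball of radius $R$ rolls inside and outside $S$ and that the density is at least $C\dist(\cdot,\partial S)^r$. For each $\epsilon\in(0,1)$ they obtain the rate $n^{-(1-\epsilon)/(p+2r+2)}$, for the Hausdorff distances between the sets and between their boundaries, and for the measure of the symmetric difference. They ask whether this can be sharpened, whether lower bounds specific to the method exist, and whether the tuning can adapt to unknown $C$, $r$ and $R$. We address these three questions under their assumptions.

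\subsection*{Contribution}
Throughout, $p\ge2$ and
\[
q:=p+2r+1 .
\]
\begin{enumerate}
\item We find the exact Hausdorff rate of the level sets of $\Lambda_{\mu_n,d}$. It is $(\log^pn/n)^{2/q}$, so the exponent of \cite{VBP} is more than doubled. The lower bound holds for one fixed measure on the unit ball, simultaneously for all degrees and thresholds.
\item The minimax rate is $(\log n/n)^{2/q}$. We attain it with the Christoffel function of the sample equipped with its D-optimal weights. Uniform weights suffice if the density also satisfies a matching upper bound.
\item For the weighted estimator, we select the degree from the data alone and retain the rate $(\log n/n)^{2/q}$ for all values of the parameters.
\item For the expected measure of the symmetric difference we obtain the minimax rate $n^{-2/q}$, with no logarithmic factor.
\end{enumerate}

\subsection*{Comparison with the existing literature on set estimation}
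To our knowledge, the rate of \cite{VBP} is the best one available for Christoffel functions in this model. The recent work \cite{BHV} on mollified kernels concerns population moments, and its rates are for density recovery.

The exponent $2/q$ is familiar for other estimators. For $r=0$, the $R$-convex hull has Hausdorff rate $(\log n/n)^{2/(p+1)}$ \cite{RC}; see \cite{RS} for a data-driven radius and \cite{AAL} for manifolds with boundary. Densities vanishing at the boundary are treated in \cite{HPT} for planar boundary fragments and in \cite{Bru} for convex supports. Our minimax lower bound follows the standard constructions of this literature and is included for completeness.

We borrow several ideas from approximation theory. Lifting a ball to a sphere is a classical device. Norming sets for polynomials were built on domains with rolling balls in \cite{Pia}, and from random points in \cite{XN}. The exponential growth of polynomials between too sparse nodes goes back, on an interval, to \cite{CR}. Fast decreasing polynomials are used to estimate Christoffel functions near a boundary in \cite{DC,PU}. D-optimal weights are those of Kiefer and Wolfowitz \cite{KW}. They describe a minimum volume ellipsoid in feature space, an object already proposed for novelty detection \cite{Dol}. Our selection of the degree combines Lepski's method \cite{Lep} with a hold-out test.

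\subsection*{Organisation of the paper}
Section \ref{sec:prelim} fixes the notation and defines the estimators. Section \ref{sec:main} states the results and outlines the arguments, and Section \ref{sec:concl} concludes. All proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We write $|\cdot|$ for the Euclidean norm, $B_a(z)$ and $\Bb_a(z)$ for open and closed balls, $\lambda$ for Lebesgue measure, $\|f\|_E=\sup_E|f|$ and $E^t=\{x:\dist(x,E)\le t\}$. The space $\Pi_d$ of polynomials on $\R^p$ of degree at most $d$ has dimension $s(d)=\binom{d+p}{p}$. With $d_H$ the Hausdorff distance, we combine the two losses of \cite{VBP} into
\[
\Loss(E,E')=\max\big(d_H(E,E'),\,d_H(\partial E,\partial E')\big),
\]
the distance to the empty set being infinite. The loss $\Loss$ satisfies the triangle inequality.

\subsection{Problem setting}
The probability measure $\mu$ has compact support $S\subset\R^p$ and Lebesgue density $w$. We observe independent points $X_1,\dots,X_n$ with law $\mu$, and set $\mu_n=\frac1n\sum_i\delta_{X_i}$.

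\subsection{The Christoffel function}
For a compactly supported probability measure $\nu$, let
\[
\Lambda_{\nu,d}(x)=\min\Big\{\int P^2d\nu:\ P\in\Pi_d,\ P(x)=1\Big\}.
\]
The moment matrix $M_{\nu,d}$ is the Gram matrix in $L^2(\nu)$ of a fixed basis of $\Pi_d$. If it is invertible, let $V:\R^p\to\R^{s(d)}$ list an orthonormal basis of $\Pi_d$ in $L^2(\nu)$. Then
\[
\kappa_{\nu,d}(x):=|V(x)|^2=1/\Lambda_{\nu,d}(x)
\]
is a polynomial of degree $2d$, the diagonal of the Christoffel--Darboux kernel.

\subsection{The empirical Christoffel function and its weighted version}
The estimators of \cite{LP,VBP} are the sets
\[
S_n(d,\gamma)=\{x\in\R^p:\Lambda_{\mu_n,d}(x)\ge\gamma\}.
\]
If $s(d)\le n$, then $M_{\mu_n,d}$ is almost surely invertible. In this case let $\nu_{n,d}$ maximise $\det M_{\nu,d}$ among probability measures $\nu$ on $\{X_1,\dots,X_n\}$; taking logarithms, this is a concave problem in the $n$ weights. Put $\kappa^*_{n,d}=\kappa_{\nu_{n,d},d}$. The equivalence theorem of \cite{KW} states that
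\begin{equation}\label{eq:KW}
\kappa^*_{n,d}(X_i)\le s(d)\ \text{ for all } i,\qquad \kappa^*_{n,d}=s(d)\ \text{ on }\supp\nu_{n,d}.
\end{equation}
The weighted estimator is
\[
S_n^*(d)=\{x\in\R^p:\kappa^*_{n,d}(x)\le2s(d)\}.
\]

\section{Main results}\label{sec:main}

\subsection{Overview}
Near a smooth boundary, polynomials of degree $d$ resolve lengths $1/d$ in the tangential directions and $1/d^2$ in the normal direction. A box of this shape has mass at least of order $d^{-q}$. One may thus hope for an error $d^{-2}$ as long as $d^q$ is not much larger than $n$. The results below make this precise, including the logarithmic factors.

\subsection{Conditions on the support and the density}
Fix $R,D,C>0$ and $r\ge0$.

\begin{assumption}\label{as:main}
We have $\diam S\le D$. Each point of $S$ lies in a closed ball of radius $R$ contained in $S$, and each point of $\overline{S^c}$ lies in a closed ball of radius $R$ contained in $\overline{S^c}$. Moreover $w(x)\ge C\dist(x,\partial S)^r$ on $S$.
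\end{assumption}

These are the hypotheses of the Hausdorff theorem of \cite{VBP}. Let $\mathcal P$ be the class of measures satisfying them. Given $C'>0$, let $\mathcal P'$ be the subclass where in addition $w(x)\le C'\dist(x,\partial S)^r$ on $S$. Unless stated otherwise, $c$ and $K$ denote positive constants which may change from line to line and depend only on $p,R,D,C,r$, and on $C'$ in statements about $\mathcal P'$.

\subsection{Main results for support estimation}

\subsubsection{Results for the Hausdorff distances}
The first two theorems give the exact rate with uniform weights.

\begin{theorem}\label{th:upper}
There are $c,K$ such that the following holds for $\mu\in\mathcal P$, $n\ge K$ and $d_n=\lfloor c\,(n\log^{2r+1}n)^{1/q}\rfloor$. With probability at least $1-n^{-2}$, the set $\widehat S=S_n(d_n,n^{-2})$ contains $S$ and
\[
\Loss(S,\widehat S)\le K\Big(\frac{\log^pn}{n}\Big)^{2/q}.
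\]
\end{theorem}

\begin{theorem}\label{th:lower}
For all $p\ge2$ and $r\ge0$ there are $c,C>0$ and a measure $\mu$, whose support $S$ is the unit ball and which satisfies Assumption \ref{as:main} with $R=1$ and $D=2$, such that with probability tending to one
\[
\inf_{d\ge0,\ \gamma>0}\Loss\big(S,S_n(d,\gamma)\big)\ge c\Big(\frac{\log^pn}{n}\Big)^{2/q}.
\]
If $r>0$, the density of $\mu$ is bounded.
\end{theorem}

Theorem \ref{th:lower} covers every rule for choosing $d$ and $\gamma$, even one which sees both the sample and $\mu$. The obstruction is that the density may have different orders of magnitude along the boundary. Weighting the sample removes it.

\begin{theorem}\label{th:opt}
There are $c,K$ such that the following holds for $n\ge K$ and $d_n=\lfloor c\,(n/\log n)^{1/q}\rfloor$. Suppose that either
\begin{enumerate}
\item $\mu\in\mathcal P$ and $\widehat S=S_n^*(d_n)$, or
\item $\mu\in\mathcal P'$ and $\widehat S=S_n(d_n,\gamma_n)$ with $\gamma_n=\frac12\min_i\Lambda_{\mu_n,d_n}(X_i)$.
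\end{enumerate}
Then, with probability at least $1-2n^{-2}$, the set $\widehat S$ contains $S$ and
\[
\Loss(S,\widehat S)\le K\Big(\frac{\log n}{n}\Big)^{2/q}.
\]
\end{theorem}

Up to the factor $\frac12$, $\gamma_n$ is the threshold used in the experiments of \cite{VBP}.

We now choose the degree from the data. Let $n'=\lfloor n/2\rfloor$, and let $\mathcal D$ be the set of powers of two $d$ with $d\ge\log n$ and $s(d)\le n'$. Let $\hat d$ be the largest $d\in\mathcal D$ such that, for all $d'\in\mathcal D$ with $d'\le d$,
\begin{equation}\label{eq:select}
\max_{n'<i\le n}\kappa^*_{n',d'}(X_i)\le\tfrac32s(d')
\quad\text{and}\quad
\Loss\big(S^*_{n'}(d),S^*_{n'}(d')\big)\le\frac{\log\log n}{d'^2}.
\end{equation}
Put $\hat d=1$ if there is no such $d$. This rule involves none of $R,D,C,r$.

\begin{theorem}\label{th:adapt}
For all $R,D,C,r$ there are $c,K$ such that, for $\mu\in\mathcal P$ and $n\ge K$, with probability at least $1-K\exp(-c\sqrt{\log n})$,
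\[
\Loss\big(S,S^*_{n'}(\hat d)\big)\le K\Big(\frac{\log n}{n}\Big)^{2/q}.
\]
\end{theorem}

\subsubsection{Result for the Lebesgue measure of the symmetric difference}
By Lemma \ref{lm:geo}, the bounds of Theorems \ref{th:upper}, \ref{th:opt} and \ref{th:adapt} also hold for the measure of the symmetric difference. The extra volume hypothesis made in \cite{VBP} for this loss is not needed. A suitable degree removes the logarithm.

\begin{theorem}\label{th:sym}
Let $d_n=\lfloor n^{1/q}\rfloor$. Suppose that either $\mu\in\mathcal P$ and $\widehat S=S^*_n(d_n)$, or $\mu\in\mathcal P'$ and $\widehat S=S_n(d_n,\frac1{2n})$. Then, for $n\ge K$,
\[
\mathbb E\,\lambda(S\triangle\widehat S)\le Kn^{-2/q}.
\]
\end{theorem}

\subsubsection{Minimax lower bounds}
The rates of Theorems \ref{th:opt}, \ref{th:adapt} and \ref{th:sym} are optimal, even on the smaller class.

\begin{proposition}\label{pr:minimax}
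Let $D\ge4R$, and let $C$ be small enough and $C'$ large enough in terms of $p,R,r$. For $n\ge K$, every estimator $\widehat S$ satisfies
\[
\sup_{\mu\in\mathcal P'}\mathbb P\Big(d_H(S,\widehat S)\ge c\Big(\frac{\log n}n\Big)^{2/q}\Big)\ge\frac12,
\qquad
\sup_{\mu\in\mathcal P'}\mathbb E\,\lambda(S\triangle\widehat S)\ge cn^{-2/q}.
\]
The first bound also holds for $d_H(\partial S,\partial\widehat S)$.
\end{proposition}

\subsubsection{Sketch of the main proofs}
The outer ball forces any Christoffel function of a measure on $S$ to be at most of order $\exp(-cd\sqrt t)$ at distance $t$ from $S$. A threshold which is a power of $n$ therefore gives an outer error $h^2$ with $h\asymp\log n/d$. On a box of sides $h,\dots,h,h^2$, a polynomial of degree $d$ is close to one of degree about $dh\asymp\log n$. Controlling it takes $\log^pn$ observations, while the box may hold only about $nh^q$. This balance gives Theorem \ref{th:upper}. For Theorem \ref{th:lower} we show that neither constraint can be avoided.

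To do better, the threshold must match the size of the Christoffel function on all of $\partial S$ up to a constant. For D-optimal weights this follows from \eqref{eq:KW} by a dimension count, which shows that a boundary box at scale $1/d$ carries weight at most $K/s(d)$.

\subsection{A sampling inequality for polynomials}
In \cite{VBP}, $\Lambda_{\mu_n,d}$ is compared with $\Lambda_{\mu,d}$ by matrix concentration. The degrees in Theorems \ref{th:upper} and \ref{th:sym} are too large for that argument. We use instead the following one-sided estimate and a local version of it, Lemma \ref{lm:local}.

\begin{proposition}\label{pr:sampling}
There is $K_0\ge1$, depending only on $p,R,D,C,r$, with the following property. Let $\mu\in\mathcal P$, $n\ge2$, $0<h\le1/4$ and $L\ge1$ satisfy $nh^q\ge K_0(L^p+\log n)$. Then, with probability at least $1-n^{-2}$:
\begin{enumerate}
\item $\Lambda_{\mu_n,d}\ge h^qe^{-K_0L}$ on $S$ for all $d\le L/h$;
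\item $\|P\|_S\le\frac32\max_i|P(X_i)|$ for all polynomials $P$ of degree at most $1/(25h)$.
\end{enumerate}
\end{proposition}

\section{Conclusion}\label{sec:concl}
In the model of \cite{VBP}, level sets of the empirical Christoffel function miss the minimax Hausdorff rate by exactly the factor $(\log n)^{2(p-1)/q}$. With D-optimal weights they attain it adaptively. Two points are not settled here. The degree in Theorem \ref{th:sym} depends on $r$, so that for the symmetric difference we have adaptivity only up to a logarithm. Also, the rule \eqref{eq:select} requires Hausdorff distances between semialgebraic sets, and we have not studied its computational cost.

\appendix

\section{Auxiliary results}

\subsection{Geometry of the support}
Under Assumption \ref{as:main}, $S$ is the closure of its interior, so the interior of an outer ball does not meet $S$. The inner and outer balls at $y\in\partial S$ are thus tangent at $y$: there is a unit vector $e_y$ with
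\[
B^y:=\Bb_R(y-Re_y)\subset S,\qquad B_R(y+Re_y)\cap S=\emptyset .
\]
If $y$ is a point of $\partial S$ nearest to $x$ and $t=|x-y|$, then $B_t(x)$ misses the interior of one of these balls. Hence $x=y-te_y$ if $x\in S$, and $x=y+te_y$ otherwise. In particular, for every $x\in S$ there is $z$ with
\begin{equation}\label{eq:depth}
\Bb_R(z)\subset S,\qquad |x-z|=R-\min(R,\dist(x,\partial S)).
\end{equation}

\begin{lemma}\label{lm:geo}
\begin{enumerate}
\item For $0<\delta<R/2$ and any set $E$, we have $\Loss(S,E)\le\delta$ if and only if $S\triangle E\subset(\partial S)^\delta$.
\item For $t\le R$, we have $\lambda((\partial S)^t)\le Kt$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose $S\triangle E\subset(\partial S)^\delta$; this direction is essentially in \cite{VBP}. Then $E\subset S^\delta$ and $\partial E\subset(\partial S)^\delta$. For $y\in\partial S$ and $\delta<t<R$ we have $y-te_y\in E$ and $y+te_y\notin E$, so the segment joining them meets $\partial E$. Letting $t\downarrow\delta$ gives $\partial S\subset(\partial E)^\delta$ and $S\subset E^\delta$.

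Conversely, let $\Loss(S,E)\le\delta$. Then $E\setminus S\subset(\partial S)^\delta$. If $x\in S\setminus(\partial S)^\delta$, take $z$ as in \eqref{eq:depth}. The ball $B_{R-\delta}(z)$ contains $x$, misses $\partial E$, and meets $E$ because $\dist(z,E)\le\delta$. So $x\in E$.

2. Let $x\in(\partial S)^t$ have nearest boundary point $y$, and let $j$ be such that the $j$-th coordinate of $e_y$ has modulus at least $p^{-1/2}$. Any $x'\in(\partial S)^t$ is at distance at least $R-t$ from $y\pm Re_y$, so $|\langle x'-y,e_y\rangle|\le t+|x'-y|^2/(2R)$. If $x'-x$ is parallel to the $j$-th axis and has length $a\le R/(2\sqrt p)$, this gives $a/\sqrt p-t\le t+(a^2+t^2)/R$, whence $a\le6\sqrt p\,t$. So the points $x$ with a given index $j$ meet each line parallel to that axis in a set of length at most $Kt$. Fubini's theorem concludes.
\end{proof}

For $y\in\partial S$ and $h>0$, define
\[
G_y(x)=|x-y|^2-R\langle x-y,e_y\rangle,\qquad E_y(h)=\{x\in S:G_y(x)\le h^2\}.
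\]
The outer ball gives $2R\langle x-y,e_y\rangle\le|x-y|^2$ on $S$. Hence $|x-y|^2/2\le G_y\le2D^2$ on $S$, and every $x\in E_y(h)$ satisfies
\begin{equation}\label{eq:box}
|x-y|^2\le2h^2,\qquad|\langle x-y,e_y\rangle|\le h^2/R,\qquad\dist(x,\partial S)\le h^2/R .
\end{equation}
The last bound follows from $|x-y-Re_y|^2\le R^2+2G_y(x)$. Consequently
\begin{equation}\label{eq:mass}
\mu(E_y(h))\le Kh^q\qquad\text{if }\mu\in\mathcal P'.
\end{equation}

\subsection{Polynomial inequalities}
The inequalities \eqref{eq:cheb}--\eqref{eq:taylor} extend to vector-valued polynomials by taking inner products with unit vectors. Chebyshev's inequality on lines through $z$ gives, for $P\in\Pi_d$ and $t\ge1$,
\begin{equation}\label{eq:cheb}
\|P\|_{\Bb_{ta}(z)}\le\big(t+\sqrt{t^2-1}\big)^d\|P\|_{\Bb_a(z)}\le\min\big(2t,e^{\sqrt{t^2-1}}\big)^d\|P\|_{\Bb_a(z)}.
\end{equation}

Let $\Sp$ be the unit sphere of $\R^p\times\R$, with points $u=(u',u_0)$, geodesic distance $\rho$ and exponential maps $\exp_v:\R^p\to\Sp$. Let $F$ be a polynomial of degree at most $d$ on $\Sp$, and write $\|F\|=\|F\|_\Sp$. On a great circle $F$ is a trigonometric polynomial of degree at most $d$. By Bernstein's inequality its $m$-th derivative there is at most $d^m\|F\|$. Therefore
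\begin{align}
|F(u)-F(v)|&\le d\rho(u,v)\|F\|,\label{eq:bern}\\
|F(\exp_v\xi)-Q(\xi)|&\le(ed|\xi|/m)^m\|F\|,\label{eq:taylor}
\end{align}
where $Q$ is the Taylor polynomial of order $m-1$ of $F\circ\exp_v$ at $0$.

Let $\varphi_l$ be the univariate polynomial of degree $l\ge0$ defined by
\[
\varphi_l(\sin^2\theta)=\frac1{2l+1}\sum_{|j|\le l}\cos2j\theta=\frac{\sin(2l+1)\theta}{(2l+1)\sin\theta}.
\]
For $g\in[0,1]$ and $\tau\ge0$,
\begin{equation}\label{eq:needle}
\begin{gathered}
|\varphi_l(g)|\le\min\Big(1,\frac1{(2l+1)\sqrt g}\Big),\qquad\varphi_l(g)\ge1-2l^2g,\\
\varphi_l(-\sinh^2\tau)\ge e^{l\tau}/4 .
\end{gathered}
\end{equation}
The second bound uses $|\sin j\theta|\le|j\sin\theta|$. For the third, keep the terms $j\ge l/2$ in $\frac1{2l+1}\sum_{|j|\le l}e^{2j\tau}$. We will often use that $2\lfloor a\rfloor+1\ge a$ for $a\ge0$.

Finally, the Remez inequality of \cite{BG} states that for a convex body $\Omega\subset\R^p$, a subset $E$ of positive measure and $Q\in\Pi_m$,
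\begin{equation}\label{eq:remez}
\|Q\|_\Omega\le\big(4p\lambda(\Omega)/\lambda(E)\big)^m\|Q\|_E.
\end{equation}

\subsection{Vapnik--Chervonenkis inequalities}
Let $\tau_N$ be the empirical measure of $N$ independent points with law $\tau$, and let $\mathcal A$ be a class of sets with shatter coefficients $\sigma(N)$. By \cite[Theorem 12.5]{DGL},
\begin{equation}\label{eq:VC}
\mathbb P\Big(\sup_{E\in\mathcal A}|\tau_N(E)-\tau(E)|>\tfrac14\Big)\le8\sigma(N)e^{-N/512}.
\end{equation}
The relative deviation inequality \cite[Theorem 5.1]{BBL} gives a constant $K$, depending only on $p$, such that with probability at least $1-n^{-2}$
\begin{equation}\label{eq:relVC}
\mu_n(E)\le2\mu(E)+K\frac{\log n}{n}\qquad\text{for all balls and half-spaces }E.
\end{equation}

\section{Upper bounds on the Christoffel function outside $S$}

\begin{lemma}\label{lm:outer}
Let $\nu$ be a probability measure on $S$ and $d\ge1$. Let $x\notin S$, let $y$ be a nearest point of $S$, and put $t=|x-y|$.
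\begin{enumerate}
\item We have $\Lambda_{\nu,d}(x)\le K\exp(-cd\sqrt{\min(t,R)})$.
\item If $t\le R/2$ and $\nu(E_y(k/d))\le Mk^b$ for all integers $k\ge1$, where $b\ge0$, then $\Lambda_{\nu,d}(x)\le KMe^{-cd\sqrt t}$. Here $c,K$ also depend on $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with part 2. Put $g=G_y/(2D^2)$, $\beta=\lceil b/2\rceil+1$, $l=\lfloor d/(2\beta)\rfloor$ and $P=\varphi_l(g)^\beta\in\Pi_d$. By \eqref{eq:needle}, $|P|\le1$ on $S$ and $|P|\le(K/k)^\beta$ on $S\setminus E_y(k/d)$. Thus
\begin{equation}\label{eq:shells}
\int P^2d\nu\le M+\sum_{k\ge1}M(k+1)^b(K/k)^{2\beta}\le KM .
\end{equation}
Since $G_y(x)=t^2-Rt\le-Rt/2$, \eqref{eq:needle} also gives $P(x)\ge ce^{cd\sqrt t}$. Use $P/P(x)$ in the definition of $\Lambda_{\nu,d}(x)$.

For $t\le R/2$, part 1 is the case $M=1$, $b=0$. For $t>R/2$, use instead $g(z)=(|z-x|^2-t^2)/(D^2+2tD)$, which maps $S$ into $[0,1]$ and has $g(x)\le-c$.
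\end{proof}

The next lemma shows that D-optimal weights cannot accumulate in a small box.

\begin{lemma}\label{lm:design}
Let $y\in\partial S$, $d\ge1$ and $T\ge1$. If $\kappa^*_{n,d}\le Ts(d)(1+d^2G_y)$ on $B^y$, then for all $k\ge1$
\[
\nu_{n,d}(E_y(k/d))\le K(k+\log T)^p/s(d).
\]
\end{lemma}

\begin{proof}
Write $\nu=\nu_{n,d}$, $s=s(d)$ and $h=k/d$, and let $V$ list an orthonormal basis of $\Pi_d$ in $L^2(\nu)$. Put $l=\lfloor D/(2h)\rfloor$ and $N=\varphi_l(G_y/(2D^2))$. By \eqref{eq:needle}, $N\ge1/2$ on $E_y(h)$ and $N^2\le\min(1,8h^2/G_y)$ on $S$. So $|NV|^2\le9k^2Ts$ on $B^y$. The degree $d'$ of $NV$ satisfies $d'h\le k+D$.

Let $R'=\sqrt{R^2+4h^2}$ and define $F(u)=(NV)(y-Re_y+R'u')$ on $\Sp$. By \eqref{eq:cheb}, $\|F\|\le e^{Kk}\sqrt{Ts}$. By \eqref{eq:box}, each $x\in E_y(h)$ equals $y-Re_y+R'u'$ for some $u\in\Sp$. With $v=(e_y,0)$, this point satisfies
\[
1-\langle u,v\rangle\le(R'-R+h^2/R)/R'\le3h^2/R^2,
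\]
so $\rho(u,v)\le Kh$. Apply \eqref{eq:taylor} at $v$ with $m=\lceil K'(k+\log T)\rceil$, where $K'$ is a large constant. At such points $u$ the error is at most $(Kk/m)^me^{Kk}\sqrt{Ts}\le\sqrt s/4$.

The vector coefficients of the Taylor polynomial span a subspace $\mathcal V\subset\R^s$ of dimension at most $s(m)$. Since $N$ is a scalar, $\dist(V(x),\mathcal V)\le\sqrt s/2$ on $E_y(h)$. Let $\Pi$ be the orthogonal projection on $\mathcal V$. By \eqref{eq:KW}, $|\Pi V|^2\ge3s/4$ on $E_y(h)\cap\supp\nu$. By orthonormality, $\int|\Pi V|^2d\nu=\dim\mathcal V$. Hence $\nu(E_y(h))\le4s(m)/(3s)$.
\end{proof}

\begin{corollary}\label{co:design}
If $d\ge K$ and $S\subset S_n^*(d)$, then $\Loss(S,S^*_n(d))\le K/d^2$.
\end{corollary}

\begin{proof}
Lemma \ref{lm:design} applies with $T=2$ at every $y$. Let $t=\dist(x,S)>0$. Lemma \ref{lm:outer} bounds $1/\kappa^*_{n,d}(x)$ by $Ke^{-cd\sqrt t}/s(d)$ if $t\le R/2$, and by $Ke^{-cd}$ otherwise. Both bounds are below $1/(2s(d))$ when $d$ and $d^2t$ exceed a constant. Apply Lemma \ref{lm:geo}.
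\end{proof}

\section{Proof of the sampling inequalities}

\subsection{Cells}
For a ball $B=\Bb_a(z)$, define $\pi_B:\Sp\to B$ by $\pi_B(u)=z+au'$. A \emph{lift} of $x\in B$ is a point of $\pi_B^{-1}(x)$. A \emph{cell} is a triple $(B,v,h)$ with $v\in\Sp$ and $0<h\le1/4$. Let $Z$ be uniform on $\Bb_1(0)$ and let $\tau$ be the law of $\pi_B(\exp_v(hZ))$. We say that the cell \emph{has weight} $\eta$ if $\mu\ge\eta\tau$.

Suppose that $|v_0|\ge2h$. On the cap $\{\rho(\cdot,v)\le h\}$ we have $|u_0|\ge|v_0|/2$, and $\pi_B$ is injective with Jacobian $a^p|u_0|$. Hence, with $K$ depending only on $p$,
\begin{equation}\label{eq:density}
d\tau/d\lambda\le K(ah)^{-p}|v_0|^{-1}.
\end{equation}
If moreover $a=R$ and $B\subset S$, then $w(\pi_Bu)\ge C(Ru_0^2/2)^r$, and the cell has weight
\begin{equation}\label{eq:weight}
\eta=ch^p|v_0|^{2r+1}\ge ch^q.
\end{equation}
Fix a maximal $h$-separated subset $\mathcal N_h$ of $\{v\in\Sp:|v_0|\ge2h\}$. Every point of $\Sp$ is within $\arcsin(2h)+h\le4h$ of $\mathcal N_h$. A cap of radius $t\ge h$ contains at most $K(t/h)^p$ points of $\mathcal N_h$.

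\begin{lemma}\label{lm:cell}
There is $A\ge1$, depending only on $p$, such that a cell of weight $\eta$ has the following property with probability at least $1-Ae^{-n\eta/A}$. Let $m\ge1$ be an integer with $Am^p\le n\eta$, let $F$ be a polynomial on $\Sp$ with $Ah\deg F\le m$, and let $\rho(u,v)\le4h$. Then at least $n\eta/8$ of the $X_i$ have a lift $U_i$ with $\rho(U_i,v)\le h$ and
\[
|F(u)|\le A^m|F(U_i)|+e^{-m}\|F\|.
\]
\end{lemma}

We then call the cell \emph{good}. Taking $F=1$ and $m=1$ shows that the cap of a good cell with $n\eta\ge A$ contains a lift of an observation.

\begin{proof}
Write $\mu$ as a mixture in which $\tau$ has weight $\eta$. The number $N$ of observations drawn from $\tau$ is binomial, and $N\ge n\eta/2$ except with probability $e^{-n\eta/8}$. Given $N$, these observations are $\pi_B(U_i)$, where $U_i=\exp_v(hZ_i)$ and the $Z_i$ are independent and uniform on $\Bb_1(0)$.

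Let $A_0=16p4^p$. By \eqref{eq:remez}, for $Q\in\Pi_m$ the set $\{|Q|\ge A_0^{-m}\|Q\|_{\Bb_4(0)}\}$ covers at least half of $\Bb_1(0)$. It is a union of two sets of the form $\{Q'\ge0\}$ with $Q'\in\Pi_m$, and these form a class of VC dimension at most $s(m)$. Sauer's lemma thus gives $\sigma(N)\le(eN/s(m))^{2s(m)}$. If $A$ is large, this is at most $e^{N/1024}$ whenever $Am^p\le n\eta\le2N$. Apply \eqref{eq:VC} and sum over the at most $N$ admissible values of $m$. Except with probability $8Ne^{-N/1024}$, for every admissible $m$ and every $Q\in\Pi_m$, at least $N/4$ indices satisfy $\|Q\|_{\Bb_4(0)}\le A_0^m|Q(Z_i)|$.

Take for $Q$ the Taylor polynomial of order $m-1$ of $\xi\mapsto F(\exp_v(h\xi))$. By \eqref{eq:taylor}, its error on $\Bb_4(0)$ is at most $(4e/A)^m\|F\|$. For the above indices,
\[
|F(u)|\le A_0^m|F(U_i)|+2A_0^m(4e/A)^m\|F\|.
\]
This proves the lemma once $A$ is large and at least $8e^2A_0$.
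\end{proof}

\subsection{Proof of Proposition \ref{pr:sampling}}
Choose a maximal $Rh^2$-separated subset of $\{z:\Bb_R(z)\subset S\}$, and let $\mathcal B$ be the family of closed balls of radius $R$ with these centres. There are at most $Kh^{-3p}\le Kn^3$ cells $(B,v,h)$ with $B\in\mathcal B$ and $v\in\mathcal N_h$, each of weight $\eta=ch^q$. If $K_0$ is large, then $n\eta\ge A\lceil AL\rceil^p$, and all these cells are good with probability at least $1-n^{-2}$. Assume this.

Let $P\in\Pi_d$ and $x\in S$. Some $B\in\mathcal B$ is within $Rh^2$ of $x$. With $F=P\circ\pi_B$, \eqref{eq:cheb} gives $|P(x)|\le e^{2dh}\|F\|$. Let $u$ maximise $|F|$, and take $v\in\mathcal N_h$ with $\rho(u,v)\le4h$.

If $dh\le L$, Lemma \ref{lm:cell} with $m=\lceil AL\rceil$ gives $\|F\|\le2A^m|P(X_i)|$ for at least $n\eta/8$ indices. Hence
\[
\int P^2d\mu_n\ge\frac\eta{32}A^{-2m}e^{-4L}P(x)^2,
\]
which is part 1 for $K_0$ large. If $dh\le1/25$, use a lift of an observation within $5h$ of $u$. By \eqref{eq:bern}, $\max_i|P(X_i)|\ge\frac45\|F\|\ge\frac45e^{-2/25}|P(x)|\ge\frac23|P(x)|$. \qed

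\subsection{A local version}
When $d^q$ is of order $n$, cells at scale $1/d$ may be empty. The next lemma shows that distant empty cells have little effect at a given point.

\begin{lemma}\label{lm:local}
Let $\mu\in\mathcal P$ and $0<T\le d\le n^{1/q}$. Let $B\subset S$ be a closed ball of radius $R$ and $v\in\Sp$. With probability at least $1-KT^{-3}$, every $P\in\Pi_d$ with $\max_i|P(X_i)|\le1$ satisfies:
\begin{enumerate}
\item $P(\pi_Bu)^2\le T+2+d\rho(u,v)$ for all $u\in\Sp$;
\item $P(\pi_Bv)^2\le2$, provided that $|v_0|\ge3T/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $T$ exceeds a large constant. For each integer $k$ from $\lceil\log T\rceil$ to $\lceil\log(\pi d)\rceil$, take the cells of $B$ at scale $h_k=\sqrt k/d$ whose centres lie in $\mathcal N_{h_k}$ and within $5e^k/d$ of $v$. There are at most $Ke^{kp}$ of them, and $n\eta\ge ck^{q/2}$ by \eqref{eq:weight}. If $|v_0|\ge3T/d$, take also the cells at scale $h=1/(40d)$ whose centres lie in $\mathcal N_h$ and within $2T/d$ of $v$. There are at most $KT^p$ of these, and $n\eta\ge cT$. Since $q\ge3$, all the cells are good except with probability
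\[
K\sum_{k\ge\log T}e^{kp-ck^{3/2}}+KT^pe^{-cT}\le KT^{-3}.
\]
Assume that they are. Fix $u\in\Sp$ and put $N_u=\varphi_d\big((1-\langle u,\cdot\rangle)/2\big)$. Then $N_u(u)=1$ and $|N_u|\le\min\big(1,2/(d\rho(u,\cdot))\big)$. The polynomial $F=(P\circ\pi_B)N_u$ has degree at most $2d$. Let $u^*$ maximise $|F|$, and put $a^*=d\rho(u^*,v)$ and $k=\lceil\log\max(T,a^*)\rceil$.

One of our cells at scale $h_k$ has its centre within $4h_k$ of $u^*$. The value $m=\lceil2A\sqrt k\rceil$ is admissible in Lemma \ref{lm:cell}, because $q>p$ and $k$ is large. We obtain a lift $U$ of an observation with $d\rho(U,u^*)\le5\sqrt k$ and $\|F\|\le2A^m|F(U)|$. Put $a=d\rho(U,v)$. As $T$ is large, $a^*>T$ implies $a\ge a^*/2$. So in all cases $\max(T,a^*)\le2(T+a)$, and $2A^m\le e^{K\sqrt k}\le\sqrt{T+a}$. Therefore
\begin{equation}\label{eq:loc}
P(\pi_Bu)^2\le\|F\|^2\le(T+a)N_u(U)^2 .
\end{equation}
With $b=d\rho(U,u)$, the right side is at most $(T+d\rho(u,v)+b)\min(1,4/b^2)$, which proves part 1.

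For part 2, take $u=v$. If $a^*>T$, then $a\ge T/2$, and the right side of \eqref{eq:loc} is at most $12/a\le1$. If $a^*\le T$, the cells at scale $h$ provide a lift of an observation within $5h$ of $u^*$. Then \eqref{eq:bern} gives $\|F\|\le1+\|F\|/4$, so $\|F\|^2\le2$.
\end{proof}

\section{Proofs of the upper bounds for support estimation}

\subsection{Proof of Theorem \ref{th:upper}}
Apply Proposition \ref{pr:sampling} with $L=(\log n)/K_0$ and $h=(2K_0\log^pn/n)^{1/q}$. The degree $d_n=\lfloor L/h\rfloor$ has the stated form, and $\Lambda_{\mu_n,d_n}\ge h^q/n\ge n^{-2}$ on $S$. By part 1 of Lemma \ref{lm:outer}, $\Lambda_{\mu_n,d_n}(x)<n^{-2}$ as soon as $\dist(x,S)>K(\log n/d_n)^2$. This distance is at most $Kh^2$, and Lemma \ref{lm:geo} concludes. \qed

\subsection{Proof of Theorem \ref{th:opt}}
Apply Proposition \ref{pr:sampling} with $L=1$ and $h=(2K_0\log n/n)^{1/q}$, and let $d_n=\lfloor1/(50h)\rfloor$. Part 2 of the proposition and \eqref{eq:KW} give
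\begin{equation}\label{eq:alld}
\|\kappa^*_{n,d}\|_S\le\tfrac32s(d)\qquad\text{for all }d\le d_n .
\end{equation}
The first case now follows from Corollary \ref{co:design}.

In the second case, part 2 applied to $\kappa_{\mu_n,d_n}$ gives $S\subset\widehat S$, and part 1 gives $\gamma_n\ge cd_n^{-q}$. Each $E_y(k/d_n)$ is the intersection of $S$ with a ball. So \eqref{eq:mass} and \eqref{eq:relVC} give $\mu_n(E_y(k/d_n))\le Kk^qd_n^{-q}$ for all $y$ and $k\ge1$. By Lemma \ref{lm:outer}, $\Lambda_{\mu_n,d_n}(x)<\gamma_n$ when $\dist(x,S)>K/d_n^2$. Apply Lemma \ref{lm:geo}. \qed

\subsection{Proof of Theorem \ref{th:adapt}}
Let $d_-$ be the largest power of two not exceeding the degree $d_{n'}$ of the previous proof. Let $d_+$ be the largest power of two not exceeding $(n/\sqrt{\log n})^{1/q}$. For large $n$ both lie in $\mathcal D$, and $d_-\le d_+$. We work on the event \eqref{eq:alld} for the first $n'$ observations.

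Condition on these observations and fix $d\in\mathcal D$ with $d\le d_+$. Take a ball $B\subset S$ of radius $R$ containing a maximiser of $\kappa^*_{n',d}$ on $S$, and a lift $u$ of this maximiser. Put $h=1/(40d)$ and take $v\in\mathcal N_h$ within $4h$ of $u$. By \eqref{eq:bern}, $\kappa^*_{n',d}\circ\pi_B\ge\frac34\|\kappa^*_{n',d}\|_S$ on the cap of the cell $(B,v,h)$. By \eqref{eq:weight}, the inequality
\begin{equation}\label{eq:valid}
\|\kappa^*_{n',d}\|_S\le\tfrac43\max_{n'<i\le n}\kappa^*_{n',d}(X_i)
\end{equation}
thus fails with probability at most $\exp(-cnd^{-q})$. These probabilities sum to at most $K\exp(-c\sqrt{\log n})$ over $d\le d_+$. Assume that none of these inequalities fails.

If $d\in\mathcal D$, $d\le d_+$, passes the first test in \eqref{eq:select}, then $S\subset S^*_{n'}(d)$ by \eqref{eq:valid}. Corollary \ref{co:design} then gives
\begin{equation}\label{eq:cert}
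\Loss(S,S^*_{n'}(d))\le K/d^2 .
\end{equation}
By \eqref{eq:alld}, all $d\le d_-$ pass the first test. By \eqref{eq:cert} and the triangle inequality, $d_-$ satisfies \eqref{eq:select} once $\log\log n\ge2K$. Hence $\hat d\ge d_-$.

If $\hat d\le d_+$, then \eqref{eq:cert} bounds the loss by $K/d_-^2$. If $\hat d>d_+$, then \eqref{eq:select} holds with $d=\hat d$ and $d'=d_+$. The loss is then at most $(K+\log\log n)/d_+^2$. This is again at most $K/d_-^2$, because $(d_+/d_-)^2\ge c(\log n)^{1/q}$. \qed

\subsection{Proof of Theorem \ref{th:sym}}
Write $d=d_n$. By part 1 of Lemma \ref{lm:outer}, $\widehat S\subset S^{R/2}$ for large $n$. For $x\in S^{R/2}\setminus\partial S$, put $t=\min(R,\dist(x,\partial S))$ and $T=\frac d3\sqrt{t/R}$. We claim that
\begin{equation}\label{eq:point}
\mathbb P(x\in S\triangle\widehat S)\le KT^{-3}.
\end{equation}
Let $\nu$ be $\nu_{n,d}$ or $\mu_n$, and let $\Gamma$ be $s(d)$ or $n$ accordingly. In both cases $\kappa_{\nu,d}(X_i)\le\Gamma$ for all $i$, and $\widehat S=\{\kappa_{\nu,d}\le2\Gamma\}$. Lemma \ref{lm:local} applies to all the polynomials $\langle a,V\rangle/\sqrt\Gamma$ with $|a|=1$. Its bounds for $P^2$ therefore hold for $\kappa_{\nu,d}/\Gamma$.

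Let $x\in S$. Take the ball given by \eqref{eq:depth} and a lift $v$ of $x$. Then $v_0^2=1-(1-t/R)^2\ge t/R$, and part 2 of Lemma \ref{lm:local} gives \eqref{eq:point}.

Let $x=y+te_y\notin S$; we may assume that $T$ is large. For uniform weights, $\mathbb E\Lambda_{\mu_n,d}(x)\le\Lambda_{\mu,d}(x)$, since $\Lambda$ is a minimum of linear functions of the measure. Markov's inequality, \eqref{eq:mass} and Lemma \ref{lm:outer} give
\[
\mathbb P(x\in\widehat S)\le2n\Lambda_{\mu,d}(x)\le Knd^{-q}e^{-cT}\le Ke^{-cT}.
\]
For D-optimal weights, apply Lemma \ref{lm:local} with $B=B^y$ and $v=(e_y,0)$. We have $G_y(\pi_Bu)\ge R^2(1-\cos\rho(u,v))\ge c\rho(u,v)^2$. So, with probability at least $1-KT^{-3}$, we have $\kappa^*_{n,d}\le KTs(d)(1+d^2G_y)$ on $B^y$. Lemmas \ref{lm:design} and \ref{lm:outer} then give $1/\kappa^*_{n,d}(x)\le KT^pe^{-cT}/s(d)<1/(2s(d))$. This proves \eqref{eq:point}.

Integrate \eqref{eq:point} over the layers $4^j<d^2t\le4^{j+1}$, and bound the probability by $1$ where $d^2t\le1$. Part 2 of Lemma \ref{lm:geo} and $\lambda(S)\le K$ give
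\[
\mathbb E\lambda(S\triangle\widehat S)\le Kd^{-2}\Big(1+\sum_{j\ge0}4^j2^{-3j}\Big)\le Kn^{-2/q}.\tag*{\qed}
\]

\section{Proofs of the lower bounds}

\subsection{Proof of Theorem \ref{th:lower}}
Let $S=\Bb_1(0)$, write $x=(x_1,x')$, and let $e_1$ be the first basis vector. We use three parameters, fixed in Step 4: $W\in[1,\infty]$, $a\in(0,1/2]$ and $\epsilon\in(0,1]$. If $r=0$ we take $W=\infty$. In this proof the constants $c,c_0,c_1,K,K_1$ depend only on $p$ and $r$, and not on these parameters. On $S$, let
\[
w_0(x)=c_0\Big[(1-|x|^2)^r+\mathbf 1_{\{x_1>0\}}\min\big(W,(1-|x|^2)^{-3/4}\big)\Big],
\]
where $c_0$ is such that $\int w_0=1/4$ when $W=\infty$. The measure $\mu$ is $w_0\,d\lambda$ plus the missing mass, spread uniformly on $S\cap B_a(e_1)$. It satisfies Assumption \ref{as:main} with $C=c_0$. Put
\[
h_0=\epsilon(\log^pn/n)^{1/q},\qquad\delta=h_0^2,\qquad g(x)=(1+x_1)/2 .
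\]
Let $q'=p+1$ if $r>0$, and $q'=p-1/2$ if $r=0$. In both cases $q'<q$.

\paragraph{Two likely events.}
On $S$ we have $1-|x|^2=4g(1-g)-|x'|^2$. This gives $\mu(g\le h^2)\le Kh^q$ for all $h>0$. Since $\log n/n\le h_0^q$ for large $n$, \eqref{eq:relVC} shows that with probability tending to one
\begin{equation}\label{eq:cap}
\mu_n(g\le h^2)\le Kh^q\qquad\text{for all }h\ge h_0 .
\end{equation}

Next let $B=\Bb_{1+2\delta}(0)$. For each $h=2^{-j}\in[4h_0,1/8]$, consider the cell $(B,v,h)$ with $v=(\sqrt{1-4h^2}\,e_1,2h)$. On its cap, $h\le u_0\le3h$. Hence $x=\pi_Bu$ satisfies $x_1>0$ and
\[
1-|x|^2=(1+2\delta)^2u_0^2-4\delta-4\delta^2\in[h^2/2,10h^2].
\]
By \eqref{eq:density}, the cell has weight $ch^{p+1}\min(W,h^{-3/2})\ge ch^{q'}$. As $nh_0^{q'}$ grows like a power of $n$, these $O(\log n)$ cells are all good with probability tending to one.

We work on these two events, with $n$ large. Suppose that $\Loss(S,S_n(d,\gamma))\le\delta$ for some $d$ and $\gamma>0$. By Lemma \ref{lm:geo},
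\begin{equation}\label{eq:sandwich}
B_{1-\delta}(0)\subset S_n(d,\gamma)\subset\Bb_{1+\delta}(0).
\end{equation}
In particular $d\ge1$. Also $M_{\mu_n,d}$ is invertible, since otherwise $\Lambda_{\mu_n,d}$ would vanish off the zero set of a nonzero polynomial. Hence $d^p\le p!\,s(d)\le p!\,n$, and by continuity $\Lambda_{\mu_n,d}\ge\gamma$ on $\Bb_{1-\delta}(0)$. We shall reach a contradiction by bounding $\gamma$ from both sides.

\paragraph{Step 1: a lower bound on $\gamma$ from the side of $e_1$.}
We claim that there is $K_1$ such that, for $8h_0\le h\le1/8$,
\begin{equation}\label{eq:step1}
K_1(1+dh)^p\le nh^{p+1}\min(W,h^{-3/2})\quad\Longrightarrow\quad\gamma\ge h^{q'}e^{-K_1(1+dh)}.
\end{equation}
Let $x_0=(1+2\delta)e_1$ and $P=\langle V(x_0),V\rangle/|V(x_0)|$, with $V$ orthonormal for $\mu_n$. Then $\int P^2d\mu_n=1$. By \eqref{eq:sandwich}, $P(x_0)>\gamma^{-1/2}$ and $|P|\le\gamma^{-1/2}$ on $\Bb_{1-\delta}(0)$. By \eqref{eq:cheb}, $F=P\circ\pi_B$ satisfies $\|F\|\le e^{3dh_0}\gamma^{-1/2}\le e^{dh}\gamma^{-1/2}$.

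Apply Lemma \ref{lm:cell} to the cell whose scale lies in $(h/2,h]$, with $u=(e_1,0)$ and $m=\lceil1+(A+1)dh\rceil$. If $K_1$ is large, this $m$ is admissible by the hypothesis of \eqref{eq:step1}. As $e^{-m}\|F\|\le\gamma^{-1/2}/2$, at least $cnh^{q'}$ indices satisfy $|P(X_i)|\ge A^{-m}\gamma^{-1/2}/2$. So $1\ge ch^{q'}A^{-2m}/\gamma$, which proves the claim.

\paragraph{Step 2: a polynomial upper bound from the side of $-e_1$.}
Let $h=\max(h_0,1/d)$, $\beta=\lceil q/2\rceil+1$, $l=\lfloor1/(2\beta h)\rfloor$ and $P=\varphi_l(g)^\beta\in\Pi_d$. Summing over layers as in \eqref{eq:shells} and using \eqref{eq:cap}, we get $\int P^2d\mu_n\le Kh^q$. By \eqref{eq:needle}, $P(-(1-\delta)e_1)\ge2^{-\beta}$. Therefore
\begin{equation}\label{eq:step2}
\gamma\le K\max(h_0,1/d)^q .
\end{equation}

\paragraph{Step 3: an exponential upper bound from the side of $-e_1$.}
Let $H=c_1(d^p/n)^{1/(2r+1)}$, where $c_1$ is small. In particular $H\le1/2$. We claim that
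\begin{equation}\label{eq:step3}
H\ge2h_0\ \text{ and }\ dH\ge6\quad\Longrightarrow\quad\gamma\le e^{-dH/3}.
\end{equation}
Put $m=\lfloor dH/3\rfloor\ge dH/6$, and use the affine coordinates $\xi=(g/H^2,x'/H)$. By \eqref{eq:cap}, the number of observations with $\xi_1\le2\cdot10^4$ is at most
\[
KnH^q=Kc_1^{2r+1}(dH)^p<m^p/p!\le s(m),
\]
if $c_1$ is small enough. So some nonzero $Q\in\Pi_m$ vanishes at all of them.

Normalise $Q$ so that its maximum modulus on the ball $\{|\xi-\frac34e_1|\le\frac14\}$ is $1$, attained at a point $x^*$. On this ball $H^2/2\le g\le H^2$ and $|x'|\le H/4$. Thus $1-|x^*|^2\ge H^2\ge2\delta$, and $x^*\in\Bb_{1-\delta}(0)$. At a point of $S$ with $\xi_1\ge1$ we have $|\xi'|^2\le4\xi_1$, hence $|\xi-\frac34e_1|\le3\xi_1$, and \eqref{eq:cheb} gives $|Q|\le(24\xi_1)^m$.

Let $l=\lfloor1/(2H)\rfloor$ and $P=Q\cdot(2\varphi_l(g))^{4m}$. Its degree is at most $m+2m/H\le d$. By \eqref{eq:needle}, $|P(x^*)|\ge1$, while at points of $S$ with $\xi_1>2\cdot10^4$
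\[
|P|\le(24\xi_1)^m(256/\xi_1^2)^m\le e^{-m}.
\]
Since $P$ vanishes at the remaining observations, $\gamma\le\Lambda_{\mu_n,d}(x^*)\le e^{-2m}$. This proves \eqref{eq:step3}.

\paragraph{Step 4: no degree is possible.}
Put $b=(q-q')/(16qK_1)$. Choose $\theta\le\min(1/4,1/(6K_1))$ with $\theta^{-1/2}c_1^{2r+1}\ge2^pK_1$. If $r>0$, set $W=\theta^{-3/2}$. Choose $\epsilon$ so small that $M:=c_1(b^p\epsilon^{-q})^{1/(2r+1)}$ satisfies $\theta M\ge8$ and $bM\ge7$.

\emph{Large degrees: $dh_0>b\log n$.} The definitions of $H$ and $h_0$ give $H\ge Mh_0$, so $dH\ge7\log n$. Let $h=\theta H\in[8h_0,1/8]$; then $dh\ge1$. We have
\[
nh^{p+1}\min(W,h^{-3/2})\ge\theta^{-1/2}h^pnH^{2r+1}=\theta^{-1/2}c_1^{2r+1}(dh)^p\ge K_1(1+dh)^p .
\]
Since $h^{q'}\ge1/n$, \eqref{eq:step1} and \eqref{eq:step3} give $n^{-1}e^{-K_1-dH/6}\le e^{-dH/3}$. So $dH\le6\log n+6K_1$, which is false for large $n$.

\emph{Intermediate degrees: $d\ge64$ and $dh_0\le b\log n$.} Let $h=8\max(h_0,1/d)$. The hypothesis of \eqref{eq:step1} holds, since its left side is $O(\log^pn)$ and its right side is at least $nh_0^{q'}$. With \eqref{eq:step2} we get
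\[
h^{-(q-q')}\le Ke^{K_1dh}.
\]
If $dh_0>1$, the left side is at least $c(n/\log^pn)^{(q-q')/q}$ and the right side is at most $Kn^{(q-q')/(2q)}$, which is impossible for large $n$. If $dh_0\le1$, the inequality reads $d^{q-q'}\le K$. So $d\le d_1$, for some $d_1\ge64$ depending only on $p$ and $r$.

\emph{Bounded degrees: $1\le d\le d_1$.} It remains to choose $a$. As $a\to0$, the moments of $\mu$ converge to those of $\tilde\mu=w_0\,d\lambda+\alpha\delta_{e_1}$, where $\alpha\ge3/4$, and the moment matrices of $\tilde\mu$ are invertible. We have $\Lambda_{\tilde\mu,d}(e_1)\ge3/4$, and the polynomial $(1-x_1)/2$ shows that $\Lambda_{\tilde\mu,d}(-e_1)\le1/4$. Fix $a$ such that $\Lambda_{\mu,d}(e_1)>\Lambda_{\mu,d}(-e_1)$ for $1\le d\le d_1$. By the law of large numbers for the moment matrices, with probability tending to one,
\[
\Lambda_{\mu_n,d}((1+2\delta)e_1)>\Lambda_{\mu_n,d}(-(1-\delta)e_1)\qquad\text{for all }1\le d\le d_1 .
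\]
This contradicts \eqref{eq:sandwich}. The theorem follows with $c=\epsilon^2$. \qed

\subsection{Proof of Proposition \ref{pr:minimax}}
Let $\psi:\R^p\to[0,1]$ be smooth, supported in $B_1(0)$ and equal to $1$ on $B_{1/2}(0)$. For small $h$, take $2h$-separated points $y_1,\dots,y_N$ on the sphere $\{|x|=2R\}$, with $N\ge ch^{1-p}$. For $\omega\in\{0,1\}^N$, put
\[
f_\omega(x)=4R^2-|x|^2-ah^2\sum_j\omega_j\psi\Big(\frac{x-y_j}h\Big),\qquad S_\omega=\{f_\omega\ge0\},
\]
where the constant $a>0$ is such that the Hessian of $f_\omega$ has norm at most $3$. For small $h$, $|\nabla f_\omega|\ge7R/2$ on $\{f_\omega=0\}$. Taylor's formula at boundary points then gives tangent balls of radius $R$ on both sides of $\partial S_\omega$. It also gives $f_\omega\ge\frac R2\dist(\cdot,\partial S_\omega)$ on $S_\omega$, where this distance is at most $2R$. Moreover $f_\omega\le K\dist(\cdot,\partial S_\omega)$. So the probability measure $\mu_\omega$ with density proportional to
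\[
\tilde w_\omega=\min(f_0,2f_\omega)^r\,\mathbf 1_{S_\omega}
\]
belongs to $\mathcal P'$. We have $\tilde w_\omega\le\tilde w_0$ and $\int\tilde w_\omega\ge c$. Changing $\omega_j$ modifies $\tilde w_\omega$ only on $B_h(y_j)\cap\{0\le f_0\le2ah^2\}$, hence by at most $Kh^q$ in $L^1$.

For the Hausdorff distances, let $\mu^{j}$ and $S^{j}$ correspond to the vector $\omega$ whose only nonzero coordinate is the $j$-th. For $i\ne j$ we have $y_j\in\partial S^i$ and $\dist(y_j,S^j)\ge ch^2$. So the sets $S^j$, and also their boundaries, are $ch^2$-separated. The Kullback--Leibler divergence of $(\mu^j)^{\otimes n}$ from $\mu_0^{\otimes n}$ is at most $n\log(\int\tilde w_0/\int\tilde w_\omega)\le Knh^q$. This is at most $\frac14\log N$ for $h=c(\log n/n)^{1/q}$ with $c$ small. By Fano's inequality, any estimator of $j$ has average error probability at least $\frac34-\frac{\log2}{\log N}\ge\frac12$. This gives the Hausdorff bounds.

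For the symmetric difference, take $h=cn^{-1/q}$ with $c$ small. Changing one coordinate of $\omega$ then changes $\mu_\omega^{\otimes n}$ by at most $1/2$ in total variation. The disjoint sets $I_j=B_{h/2}(y_j)\cap\{0\le f_0<ah^2\}$ have volume at least $ch^{p+1}$, and a point $x\in I_j$ lies in $S_\omega$ exactly when $\omega_j=0$. For such $x$, the average over $\omega$ of $\mathbb P(x\in S_\omega\triangle\widehat S)$ is thus at least $1/4$. The average risk is therefore at least $cNh^{p+1}\ge cn^{-2/q}$. \qed

\end{document}
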